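# Optimal Lattice-Constrained Dispersive Bounds for $\bar B^0\to\pi^+\ell^-\bar\nu$ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** I derive a matrix inequality that is necessary and sufficient for given values of a $B\to\pi$ form factor and of the current two-point function to be compatible with analyticity and the unitarity inequality. It implies every weighted dispersive bound built from the same inputs, and can be stronger than the existing ones by an arbitrarily large factor. With three published moments, it reduces the extrapolation ambiguity of $f^+$ by a factor of 1.5 to 2.4 relative to the dispersive matrix method. With two-point data near zero recoil, the reduction there grows as $(m_B/\Lambda_{\rm QCD})^{3/2}$.

## 1. Introduction

BaBar and Belle have measured the $q^2$ spectrum of $B\to\pi\ell\bar\nu$ decays. An analysis of these data that takes the form factors only from lattice QCD and dispersive bounds finds [1]

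$$|V_{ub}|=(3.62\pm0.47)\times10^{-3}. \tag{1}$$

The hadronic input is

$$\langle\pi^+(p')|V^\mu|\bar B^0(p)\rangle=\Big(p+p'-\frac{M^2-m^2}{t}\,q\Big)^\mu f^+(t)+\frac{M^2-m^2}{t}\,q^\mu f^0(t), \tag{2}$$

with $V^\mu=\bar u\gamma^\mu b$, $q=p-p'$, $t=q^2$, $M=m_B$ and $m=m_\pi$. The lattice points behind Eq. (1) lie at $t\ge19\ {\rm GeV}^2$, so most of the spectrum is reached by extrapolation.

Lellouch [2] showed how to extrapolate without a model. His bounds use one number from the current two-point function in each channel. Much more of that function is calculable, both perturbatively and on the lattice. Here I determine exactly what any finite set of its values and derivatives implies for the form factors, and how much is gained over existing bounds.

## 2. $\bar B^0\to\pi^+\ell^-\bar\nu$ and Optimal Dispersive Constraints

The idea is to interpolate the two-point function and the form factor together. After a change of variables they are the two components of an analytic map into a ball, for which the interpolation problem has a classical solution.

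### 2.1 Dispersive Bounds and Their Inputs

Dispersive bounds were developed for kaon decays by Okubo [3], combined with QCD by Bourrely, Machet and de Rafael [4], and brought to $B\to\pi$ by Boyd, Grinstein and Lebed [5]. The determinant method of Ref. [2] is now known as the dispersive matrix (DM) method [6]. It carries the same information as the unitarity-constrained $z$-expansion [7,8].

Two refinements are closest to the present work. Boyd and Savage [9] derived a separate bound from each moment of the two-point function. Simula and Vittorio [7] impose several bounds at once, with a chosen set of non-negative kernels. In other contexts, form factors and spectral densities are constrained together by numerical bootstrap methods [10], and Pick interpolation has been applied to two-point functions alone [11]. I have not found the joint criterion derived below in this literature.

Define, as in Ref. [2],

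$$i\!\int\! d^4x\,e^{iqx}\langle0|TV^\mu(x)V^{\nu\dagger}(0)|0\rangle=(q^\mu q^\nu-g^{\mu\nu}q^2)\Pi_T+q^\mu q^\nu\Pi_L .$$

Let $t_\pm=(M\pm m)^2$ and $\lambda=(t-t_+)(t-t_-)$. On $t\ge t_+$ introduce the positive measures

$$d\sigma_T=\frac{{\rm Im}\,\Pi_T}{\pi t}\,dt,\qquad d\sigma_L=\frac{{\rm Im}\,\Pi_L}{\pi}\,dt .$$

Keeping only $B\pi$ intermediate states gives [2]

$$d\sigma\ge k(t)\,|f(t)|^2dt,\qquad k_T=\frac{\lambda^{3/2}}{32\pi^2t^4},\qquad k_L=\frac{3t_+t_-\lambda^{1/2}}{32\pi^2t^3}. \tag{3}$$

Here $f=f^+$ in channel $T$ and $f=f^0$ in channel $L$. I drop the channel label where possible. The subtracted two-point function is

$$\Sigma(t)=\kappa+\int_{t_+}^\infty\frac{d\sigma(t')}{t'-t}. \tag{4}$$

In QCD, $\kappa=0$. I allow $\kappa\ge0$, which will be seen to add only limit points.

The usual susceptibility at $q^2=0$, with the $B^*$ pole removed, is $\chi=\Sigma(0)$. Other values of $\Sigma$ come from the same Euclidean correlator. For example, let $C_T(\tau)=\pi^{-1}\int dE\,E^2\,{\rm Im}\,\Pi_T(E^2)e^{-E\tau}$. For $t<M_*^2\equiv m_{B^*}^2$, integration over $\tau$ gives

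$$\Sigma_T(t)=\frac2{t^2}\int_0^\infty\! d\tau\,C_T(\tau)\Big[\cosh(\sqrt t\,\tau)-1-\frac{t\tau^2}2\Big]-\frac{f_{B^*}^2}{M_*^2(M_*^2-t)} . \tag{5}$$

Map the cut plane onto the half-plane ${\rm Re}\,s>0$, and onto the unit disc, by

$$s=\sqrt{t_+-t},\qquad z=\frac{a-s}{a+s},\qquad a=\sqrt{t_+}.$$

With $s_-=s(t_-)$ and $s_*=s(M_*^2)$, set

$$\phi_T=\frac{s^2(s+s_-)^{3/2}}{4\sqrt\pi\,(s+a)^4}\,\frac{s-s_*}{s+s_*},\qquad
\phi_L=\sqrt{\frac{3t_+t_-}{16\pi}}\;\frac{s\,(s+s_-)^{1/2}}{(s+a)^3}. \tag{6}$$

These satisfy $|\phi(iy)|^2=2\pi|y|\,k(t_++y^2)$. Their only zero in the half-plane is the one that cancels the $B^*$ pole of $f^+$. The $B\to\pi$ form factors have no cut below $t_+$ [8]. Finally, define

$$F(s)=s\,\Sigma(t),\qquad g(s)=\phi(s)f(t).$$

Call a pair $(\Sigma,f)$ *admissible* if:

1. $\Sigma$ has the form (4), with $\sigma\ge0$ and $\kappa\ge0$;
2. $g$ is real on the real axis and belongs to the Hardy space $H^2$ of the $z$ disc;
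3. inequality (3) holds.

These are the assumptions behind the standard bounds. Throughout, "optimal" means optimal under these assumptions.

### 2.2 Interpolating Both Functions at Once

**Theorem 1.** *Let $t_0,\dots,t_N<t_+$ be distinct, and let $s_i=s(t_i)$. An admissible pair with prescribed real values $F_i=s_i\Sigma(t_i)$ and $g_i=g(s_i)$ exists if and only if the matrix*

$$P_{ij}=\frac{F_i+F_j-g_ig_j}{s_i+s_j} \tag{7}$$

*is positive semidefinite. If derivatives of $F$ and $g$ up to order $n_i$ are also prescribed at $s_i$, the same holds for the matrix of Taylor coefficients, to those orders, of the kernel $[F(s)+F(s')-g(s)g(s')]/(s+s')$.*

*Proof.* The first step is to show that a pair is admissible exactly when $F$ and $g$ are analytic, are real on the real axis, and obey

$$|g(s)|^2\le2\,{\rm Re}\,F(s)\qquad\text{for all }{\rm Re}\,s>0 . \tag{8}$$

Let $\tilde\sigma$ be the even measure on the real $y$ axis whose image under $t=t_++y^2$ is $\sigma$. Equation (4) becomes

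$$F(s)=\kappa s+\int\frac{s\,d\tilde\sigma(y)}{s^2+y^2},\qquad
{\rm Re}\,F(\xi+i\eta)=\kappa\xi+\int\frac{\xi\,d\tilde\sigma(y)}{\xi^2+(\eta-y)^2}. \tag{9}$$

Inequality (3) becomes $|g(iy)|^2dy\le2\pi\,d\tilde\sigma$. The squared modulus of an $H^2$ function is at most the Poisson integral of its boundary values [12]. By Eq. (9), that integral is at most $2\,{\rm Re}\,F$, which gives (8).

Conversely, assume (8). Then ${\rm Re}\,F\ge0$, so Herglotz's theorem gives the representation (9). The function $|g|^2$ has a harmonic majorant, so $g\in H^2$. By Fatou's theorem, ${\rm Re}\,F$ tends to $\pi\,d\tilde\sigma/dy$ almost everywhere on the boundary [12]. The boundary limit of (8) is therefore (3).

For the second step, choose any unit of mass and define

$$w=(w_1,w_2)=\Big(\frac{F-1}{F+1},\ \frac{\sqrt2\,g}{F+1}\Big).$$

The inverse transformation is $F=(1+w_1)/(1-w_1)$, $g=\sqrt2\,w_2/(1-w_1)$. Direct calculation gives

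$$1-\|w\|^2=\frac{2\,(2\,{\rm Re}\,F-|g|^2)}{|F+1|^2},\qquad
\frac{1-w(s_i)\cdot w(s_j)}{s_i+s_j}=\frac{2P_{ij}}{(F_i+1)(F_j+1)}. \tag{10}$$

Both admissibility and $P\succeq0$ imply $F_i\ge0$, so the denominators do not vanish. By the first identity, (8) says that $w$ maps the half-plane into the closed unit ball of $\mathbb C^2$.

The vector-valued Nevanlinna–Pick theorem [13] states that an analytic map into this ball with prescribed values exists if and only if

$$\left[\frac{1-w(s_i)\cdot\overline{w(s_j)}}{s_i+\bar s_j}\right]\succeq0 .$$

When derivatives are prescribed, the matrix of Taylor coefficients of the same kernel is used. By the second identity in (10), this condition is $P\succeq0$. With derivatives, the factors $1/(F+1)$ act as an invertible triangular congruence, so the equivalence persists.

It remains to convert a solution $w$ into a pair. Replacing $w(s)$ by $[w(s)+\overline{w(\bar s)}]/2$ makes it real on the real axis and preserves both the data and the bound. Since $w_1(s_0)\neq1$, the maximum principle gives $w_1\ne1$ everywhere. The inverse transformation then yields analytic functions obeying (8). ∎

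If $P\succ0$, the data $w/r$ also satisfy the Pick condition for some $r<1$. There is then a solution with $\|w\|\le r$, for which $F$ is bounded and $\kappa=0$. Any allowed data acquire $P\succ0$ under an arbitrarily small shift $F\to F+\epsilon$. Thus $\kappa>0$ adds only limit points.

**Explicit bounds.** Suppose that $f$ is known at $t_1,\dots,t_N$, and that $\Sigma$ is known at these points and at $t_0$. Assume that the block $(P_{ij})_{i,j\ge1}$ is positive definite, with inverse $Q$. Put

$$U_j=\frac{F_0+F_j}{s_0+s_j},\qquad V_j=\frac{g_j}{s_0+s_j},$$

$$\alpha=\frac1{2s_0}+V^TQV,\qquad\beta=V^TQU,\qquad\gamma=U^TQU-\Sigma(t_0).$$

The Schur complement of the block is $-\alpha g_0^2+2\beta g_0-\gamma$. The allowed values in the semileptonic region are therefore exactly

$$\frac{\beta-\sqrt{\beta^2-\alpha\gamma}}{\alpha\,\phi(s_0)}\le f(t_0)\le\frac{\beta+\sqrt{\beta^2-\alpha\gamma}}{\alpha\,\phi(s_0)} . \tag{11}$$

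The two functions need not be known at the same points. Any unknown entry $F_i$ or $g_i$ can be left as a free variable in (7), and Theorem 1 still gives the exact allowed set.

**Relation to earlier bounds.** Let $W(t')=\sum_{i,\,l\ge1}W_{il}(t'-t_i)^{-l}$ be non-negative on the cut. Every admissible pair obeys

$$\int W\,k\,|f|^2dt'\le\sum_{i,l}W_{il}\,\frac{\Sigma^{(l-1)}(t_i)}{(l-1)!}. \tag{12}$$

Indeed, the right-hand side equals $\int Wd\sigma+\kappa\lim_{t'\to\infty}t'W(t')$. Theorem 1 therefore implies all weighted bounds that can be formed from its inputs, simultaneously. The bounds of Refs. [2,5,6,9] are of this form, as are those of Ref. [7] whenever their kernels are.

General kernels are covered in a limit. Suppose $\Sigma$ is supplied at more and more points, accumulating below $t_+$. The extremal maps $w$ are uniformly bounded, so a subsequence converges locally uniformly. Its limit is admissible and, by the identity theorem, has the true $\Sigma$. The bounds thus converge to those given by the pointwise inequality (3) with the true spectral function, which implies every weighted bound.

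### 2.3 Adding the Kinematical Constraint

Write $P=A-DHD^T$, where

$$A_{ij}=\frac{F_i+F_j}{s_i+s_j},\qquad H_{ij}=\frac1{s_i+s_j},\qquad D={\rm diag}(g_i).$$

The Cauchy matrix $H$ is positive definite. Hence $P\succeq0$ is equivalent to

$$\begin{pmatrix}A&DH\\HD^T&H\end{pmatrix}\succeq0 . \tag{13}$$

This condition is linear in the values of both $\Sigma$ and $f$. With derivatives, $D$ is block triangular and linear in the Taylor coefficients of $g$.

To impose $f^+(0)=f^0(0)$, include $t=0$ among the points in both channels and use one variable for the common value. Admissibility links the channels in no other way. Maximizing or minimizing $f^{+}(t)$ or $f^0(t)$ under the two conditions (13) therefore gives the optimal bounds with the kinematical constraint. This is a small semidefinite program, involving no series truncation and no discretization of the cut.

### 2.4 Propagating Errors

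Let $d$ collect the inputs: form factor values, two-point data and $f_{B^*}^2$. Both conditions (13) are linear in $d$. Let $\mathcal R$ be a confidence region for $d$ at level $p$, such as the usual $\chi^2$ ellipsoid for correlated Gaussian errors. Allow $d$ to range over $\mathcal R$ in the optimization, as is done for spectral functions in Ref. [14]. The problem remains convex if $\mathcal R$ is convex.

The true functions are admissible, so they lie within the resulting bounds whenever $\mathcal R$ contains the true $d$. With probability at least $p$, both form factors then lie within their bounds at all $q^2$ simultaneously. The probability statement of Ref. [2] applies to one $q^2$ at a time.

For a given $\mathcal R$, these bounds lie inside those obtained from any collection of inequalities (12). Adding noisy inputs does enlarge the $\chi^2$ quantile, so the inputs should be selected in advance.

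### 2.5 Width of the Lattice-Constrained Bounds

Fix the two-point data in one channel and the lattice points $t_1,\dots,t_N$. Let $\Delta(t)$ be the largest half-width of the allowed interval for $f(t)$, over all values of the $f(t_j)$. This measures the ambiguity that remains when the inputs have no errors.

Suppose $(F,g)$ and $(F',g')$ fit the same data. Then $\big((F+F')/2,\pm(g-g')/2\big)$ obeys (8), fits the two-point data, and has a form factor vanishing at each $t_j$. The largest width therefore occurs for $f(t_j)=0$.

Multiplication by $b(s)=\prod_{j=1}^N(s-s_j)/(s+s_j)$ maps $H^2$ onto the functions with these zeros and preserves $|g|$ on the cut. Hence

$$\Delta(t)=\frac{|b(s)|}{\phi(s)}\,\max|g(s)|, \tag{14}$$

where the maximum is constrained only by the two-point data. The same reasoning applies to the earlier bounds.

Take as data the moments

$$\mu_l=\frac{t_+^l\,\Sigma^{(l)}(0)}{l!},\qquad l=0,\dots,n,$$

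so that $\mu_0=\chi$. On the cut, $z=e^{i\theta}$ and $x\equiv t_+/t=\cos^2(\theta/2)$. Let $\nu$ be the measure $d\tilde\sigma/t$ carried to the circle, together with a mass $\kappa$ at $z=-1$. Then

$$\mu_l=\int x^l\,d\nu,\qquad |g|^2\frac{d\theta}{2\pi}\le2a\,d\nu , \tag{15}$$

the second relation being (3). Since $\cos l\theta$ is a polynomial of degree $l$ in $x$, the moments are equivalent to the Toeplitz matrix

$$T_{jl}=\int\cos[(j-l)\theta]\,d\nu,\qquad 0\le j,l\le n .$$

**Theorem 2.** *If $T\succ0$, the optimal bounds from $\mu_0,\dots,\mu_n$ have $\Delta=R_n\Delta_{\rm DM}$, where*

$$\Delta_{\rm DM}=\frac{|b|}{\phi}\sqrt{\frac{2a\chi}{1-z^2}},\qquad R_n^{-2}=\chi\sum_{j,l=0}^nz^j\,(T^{-1})_{jl}\,z^l . \tag{16}$$

The case $n=0$, for which $R_0=1$, is the DM result. The quantity $\chi R_n^2$ is the Christoffel function of $\nu$, and the proof adapts standard arguments of Szegő [15].

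*Proof.* Fix a real point $z_0$ in the disc. Let $p$ be the polynomial with coefficient vector $T^{-1}(1,z_0,\dots,z_0^n)^T$, and put $K=p(z_0)$. For every polynomial $q$ of degree at most $n$,

$$\int q\,\bar p\,d\nu=q(z_0). \tag{17}$$

In particular $\int|p|^2d\nu=K$. Cauchy's formula, the Schwarz inequality and Eq. (15) give

$$(1-z_0^2)\,K^2g(z_0)^2\le\int|pg|^2\frac{d\theta}{2\pi}\le2aK .$$

With Eq. (14), this proves $\Delta\le R_n\Delta_{\rm DM}$.

To prove equality, I first show that $p$ has no zero in the closed disc. Suppose $p=(z-\zeta)r$, and put $\omega=\int z|r|^2d\nu\big/\int|r|^2d\nu$. Since $T\succ0$,

$$0<\int|z-\omega|^2|r|^2d\nu=(1-|\omega|^2)\int|r|^2d\nu ,$$

so $|\omega|<1$. Taking $q=(z-z_0)r$ in Eq. (17) gives $\bar\zeta(\omega-z_0)=1-z_0\bar\omega$. Therefore $|\zeta|>1$.

We may now define the $H^2$ function and the measure

$$\hat g(z)=\frac{\sqrt{2aK(1-z_0^2)}}{p(z)\,(1-z_0z)},\qquad d\hat\nu=\frac{|\hat g|^2\,d\theta}{4\pi a}.$$

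They form an admissible pair that saturates the upper bound. It remains to check their moments.

Poisson's formula applied to $q/p$ shows that $\hat\nu$ also satisfies Eq. (17). Thus $\nu$ and $\hat\nu$ give the same integral to every function ${\rm Re}(q\bar p)$. If this function vanishes on the circle, then $q/p$ is an imaginary constant. The real-linear map $q\mapsto{\rm Re}(q\bar p)$ therefore has rank $(2n+2)-1$. Its image is the whole space of real trigonometric polynomials of degree at most $n$, so $\hat\nu$ has the prescribed moments. ∎

For $n=2$, put $u=\mu_1/\mu_0$ and $v=\mu_2/\mu_0$. The polynomials $z$, $(1+z)^2-4uz$ and $1-z^2$ are orthogonal with respect to $\nu/\chi$. Their squared norms are $1$, $16(v-u^2)$ and $16(u-v)$. Consequently

$$R_2^{-2}=z^2+\frac{\big[(1+z)^2-4uz\big]^2}{16\,(v-u^2)}+\frac{(1-z^2)^2}{16\,(u-v)} . \tag{18}$$

This can beat the simultaneous use of the three separate moment bounds by any factor. Let $v\to u^2$ at fixed $u$, as happens when one narrow resonance dominates. Then $R_2\to0$. The separate bounds still allow the constant $g^2=2a\chi v$, so their ambiguity stays above $\sqrt{v(1-z^2)}\,\Delta_{\rm DM}$. The optimal weight $|p|^2$ can be small at the resonance, whereas a positive combination of powers of $x$ cannot have a dip there.

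**Comparison for $f^+$.** To compare methods on equal inputs, I use the moments of Ref. [9], which include two-loop and condensate corrections. After subtraction of the $B^*$ they are

$$\mu_l=t_+^l\left[\frac{3\,r_l}{4\pi^2m_b^{2l+2}(l+1)(l+2)(l+4)}-\frac{f_{B^*}^2}{M_*^{2l+4}}\right],$$

with $(r_0,r_1,r_2)=(1.24,\,1.38,\,1.52)$ and $m_b=4.88$ GeV. I take $M=5.28$ GeV, $m=0.14$ GeV, $M_*=5.325$ GeV and $f_{B^*}=0.186$ GeV [16]. Then

$$\chi=4.516\times10^{-4}\ {\rm GeV}^{-2},\qquad u=0.3023,\qquad v=0.1247 .$$

Table 1 follows by direct substitution. Its two middle rows are obtained as follows.

- The moment $\mu_l$ used alone corresponds to $p=(1+z)^l$. It gives the ratio $2^l\sqrt{\mu_l/\mu_0}\,(1+z)^{-l}$ to $\Delta_{\rm DM}$.
- The function $\hat g$ constructed with $u$ lowered to $0.23$ satisfies all three separate moment bounds. Equation (18) at that value of $u$ therefore gives a lower limit on their joint ambiguity.

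**Table 1.** The ambiguity $\Delta$ of $f^+$, before the kinematical constraint, for the lattice points $t_j=19.0,\ 22.6,\ 25.1\ {\rm GeV}^2$ of Ref. [1].

| $q^2$ (GeV$^2$) | 0 | 10 | 15 | $t_-=26.42$ |
|---|---|---|---|---|
| DM method [2,6] | 0.713 | 0.362 | 0.150 | 1.76 |
| Best single moment, $l\le2$ [9] | 0.713 | 0.361 | 0.140 | 1.08 |
| Three moment bounds at once, cf. [7,9] | >0.588 | >0.278 | >0.108 | >0.93 |
| **Theorem 2** | **0.478** | **0.225** | **0.087** | **0.73** |
| $R_2$ | 0.67 | 0.62 | 0.58 | 0.42 |

The ratio $R_2$ is independent of the number and position of the lattice points. The gain over the DM method also holds for realistic form factor values. The FNAL/MILC central values quoted in Ref. [1], $f^+=1.17,\ 2.24,\ 4.46$, use up only about 1% of $\chi$. The DM half-width for them is about $0.99\,\Delta_{\rm DM}$, while the new half-width never exceeds $R_2\Delta_{\rm DM}$.

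The table takes the perturbative moments at face value. At $q^2=0$ the optimal weight is approximately proportional to $1.036-6.453x+10.936x^2$. A 1% change in $u$ or $v$ therefore moves $\Delta$ by about 2.2% or 1.5%, respectively. Varying $m_b$ by $\pm0.1$ GeV at fixed $r_l$ gives $R_2$ between 0.57 and 0.75 at $q^2=0$, and between 0.34 and 0.49 at $t_-$.

Near $q^2=0$ the scalar channel also matters, through the kinematical constraint. Its one-loop spectral function, ${\rm Im}\,\Pi_L\propto(1-m_b^2/t)^2/t$, gives $u=t_+/4m_b^2$ and $v=t_+^2/10m_b^4$. Equation (18) then gives $R_2=0.82$ at $q^2=0$ and $0.53$ at $t_-$. These lowest-order values are only indicative.

### 2.6 Bounds in the Heavy-Quark Limit

Becher and Hill [17] observed that the $B\pi$ contribution fills only a fraction of order $(\Lambda/M)^3$ of the standard bound, where $\Lambda$ is a hadronic scale. Theorem 1 recovers this power near zero recoil.

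Let $M\to\infty$ with the pion energies at $t_0,\dots,t_N$ fixed and of order $\Lambda$, so that $s_i^2\sim M\Lambda$. I assume the standard heavy-quark counting of the spectral function:

$$\sigma\big([t_+,\,t_++2ME]\big)\le c\,\chi\,\frac{(E+\Lambda)^3}{M}\qquad\text{for all }E\ge0 . \tag{19}$$

At one loop this follows in both channels from the threshold factor $(1-m_b^2/t)^2$. In heavy-quark effective theory, $c$ depends on $M$ only through logarithms.

**Theorem 3.** *Suppose that $f$ is given at $N\ge3$ points $t_1,\dots,t_N$, that $\Sigma$ is given there and at $t_0$, and that (19) holds. Then the bounds of Theorem 1 satisfy*

$$\frac{\Delta(t_0)}{\Delta_{\rm DM}(t_0)}=O\!\left(\sqrt c\,(\Lambda/M)^{3/2}\right). \tag{20}$$

*Proof.* By Sec. 2.5 we may set $g_1=\dots=g_N=0$. Define $e_i$ by the partial fraction expansion

$$\prod_{i=0}^N\frac1{s+s_i}=\sum_{i=0}^N\frac{e_i}{s+s_i},\qquad e_0=\prod_{j=1}^N\frac1{s_j-s_0}.$$

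The matrix $A$ is fixed by the data, so it can be evaluated with the true spectral measure. Equation (9) gives

$$A_{ij}=\int\frac{d\tilde\sigma(y)}{(s_i+iy)(s_j-iy)} .$$

The inequality $e^TPe\ge0$ then reads

$$\frac{e_0^2\,g_0^2}{2s_0}\le\int\frac{d\sigma(t')}{\prod_{i=0}^N(t'-t_i)}\equiv I .$$

Dividing by the DM result in Eq. (16), and using $1-z^2=4as/(a+s)^2$, gives

$$\frac{\Delta^2}{\Delta_{\rm DM}^2}\le\frac{4s_0^2\prod_{j=1}^N(s_0+s_j)^2}{\chi\,(a+s_0)^2}\;I . \tag{21}$$

This holds at any mass. In the heavy-quark limit the prefactor is $O\big((M\Lambda)^{N+1}/\chi M^2\big)$. With $t'=t_++2ME$, each factor $t'-t_i$ is at least a constant times $M(E+\Lambda)$. Integration by parts and (19) give

$$I\le{\rm const}\times\frac{c\,\chi}{M^{N+2}}\int_0^\infty\frac{dE}{(E+\Lambda)^{N-1}}=O\!\left(\frac{c\,\chi\,\Lambda^{2-N}}{M^{N+2}}\right),$$

where convergence requires $N\ge3$. The product of the two estimates is $O(c\,\Lambda^3/M^3)$. ∎

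Since $\chi_T\sim M^{-2}$ and $\chi_L\sim1$, Eqs. (6) and (16) give $\Delta_{\rm DM}\sim(M/\Lambda)^2$ for $f^+$ and $\Delta_{\rm DM}\sim M/\Lambda$ for $f^0$. Up to logarithms, Eq. (20) reduces these to

$$\Delta=O\big((M/\Lambda)^{1/2}\big)\ \text{ for }f^+,\qquad\Delta=O\big((M/\Lambda)^{-1/2}\big)\ \text{ for }f^0 .$$

These are the heavy-quark scaling laws of the form factors themselves.

The gain comes from weights concentrated near threshold, which the matrix (7) includes automatically. No fixed number of moments at $q^2=0$ can produce it. For fixed $n$, the matrix $T/\chi$ tends to its non-singular free-quark value, so $R_n$ stays bounded away from zero by Theorem 2.

### 2.7 Consequences for the Rate and $|V_{ub}|$

For massless leptons,

$$\frac{\Gamma}{|V_{ub}|^2}=\|f^+\|^2\equiv\frac{G_F^2}{192\pi^3M^3}\int_0^{t_-}dt\,\lambda^{3/2}f^+(t)^2 . \tag{22}$$

The bounds of Sec. 2.4 hold at all $q^2$ simultaneously. Integrating the smallest and largest values of $(f^+)^2$ that they allow therefore gives an interval for Eq. (22) at confidence level at least $p$. The same applies to any $q^2$ bin. Provided $\chi$ is among the inputs, this interval lies inside the DM interval obtained from the same region $\mathcal R$.

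For exact inputs, the triangle inequality shows that two allowed form factors differ in norm by at most $2\|\Delta\|$. At a given measured rate, this limits the extrapolation ambiguity of $1/|V_{ub}|=\|f^+\|/\sqrt\Gamma$. With the moments of Sec. 2.5, $R_2^{-2}$ is a polynomial in $z$ with positive coefficients, and $z\ge0$ in the semileptonic region. Thus $R_2$ is largest at $q^2=0$, and this limit is reduced by a factor of at least $1.49$.

## 3. Conclusion and Outlook

Positivity of the matrix (7) is the complete constraint that analyticity and inequality (3) place on finitely many values of a $B\to\pi$ form factor and its two-point function. It contains the dispersive matrix and higher-moment bounds, and it accommodates the kinematical constraint and correlated errors in one convex problem. For moment inputs its gain is given exactly by Eq. (16). With two-point data near zero recoil, it restores the heavy-quark scaling that the standard bounds miss. Any further improvement from the same inputs requires additional physics, such as the $B\pi$ phase shift or the contributions of other channels.

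I have not extracted a new value of $|V_{ub}|$. That requires the covariance of the two-point data, because the optimal weights involve cancellations, and the gain after all errors are included will be smaller than in Table 1. The three-loop moments of Ref. [18], or a lattice evaluation of Eq. (5) with the correlators already used for $\chi$, would be natural inputs.

The proof of Theorem 1 uses the process only through $\phi$. It applies to any form factor whose cut begins at its pair-production threshold, including those of $K\to\pi\ell\bar\nu$ decays and the electromagnetic form factor of the pion.
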